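# A short proof of the Auslander–Ringel–Tachikawa theorem for Cohen–Macaulay orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Psaroudakis and Rump states that an order over a complete regular local ring is representation-finite if and only if every accessible big Cohen–Macaulay module is a direct sum of finitely generated modules. We give a short proof from textbook homological algebra. It uses no almost split sequences, no $L$-functors and no previously known case of the theorem. It also shows that countably generated modules suffice to detect infinite type, and that in finite type every module that is free over the base ring decomposes.

## 1. Introduction

Let $(R,\mathfrak m)$ be a complete regular local ring of dimension $d$. Let $\Lambda$ be a *Cohen–Macaulay order*, that is, an $R$-algebra that is finitely generated and free over $R$. Let $\mathcal C$ be the category of left $\Lambda$-modules that are finitely generated and free over $R$. It is closed under direct summands and kernels of surjections. The order is *representation-finite* if $\mathcal C$ has only finitely many indecomposables up to isomorphism.

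Following [PR], let $\mathsf{Ke}_0=\operatorname{Add}\mathcal C$ be the class of direct summands of direct sums of modules in $\mathcal C$. Let $\mathsf{Ke}_{n+1}$ be the class of kernels of surjections $Z\to A$ with $Z\in\mathsf{Ke}_n$ and $A\in\mathsf{Ke}_0$. The modules in $\bigcup_n\mathsf{Ke}_n$ are the *accessible big Cohen–Macaulay modules*.

**Theorem.** *The following are equivalent.*

- (a) *$\Lambda$ is representation-finite.*
- (b) *Every accessible big Cohen–Macaulay $\Lambda$-module is a direct sum of finitely generated modules.*
- (c) *Every countably generated module in $\mathsf{Ke}_1$ is a direct sum of finitely generated modules.*
- (d) *Every $\Lambda$-module that is free over $R$ is a direct sum of finitely generated modules.*

No Gorenstein or isolated-singularity hypothesis is made, and the residue field is arbitrary.

### Previous results

The equivalence (a)⇔(b) is the main theorem of Psaroudakis and Rump [PR, Theorem 5.18]. The prototype for artin algebras is due to Ringel–Tachikawa [RT] and Auslander [A3]. For $d=1$, see Butler–Campbell–Kovács [BCK] and Rump [Ru]. Griffith [G] proved a splitting theorem over complete Gorenstein rings. Chen [C] and Beligiannis [B] proved versions for Gorenstein-projective modules.

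The only earlier proof I know for arbitrary $d$ and $\Lambda$ is that of [PR].

- For (a)⇒(b), it argues by induction on $d$, starting from the Ringel–Tachikawa theorem.
- For (b)⇒(a), it makes the accessible modules into an exact category and deduces a noetherian property of the stable category of $\mathcal C$.

Both directions rely on Rump's finiteness criteria, quoted as [PR, Theorem 2.5 and Corollary 2.6]. These belong to the theory of almost split sequences and $L$-functors.

### What is new

The main contribution is the proof of (a)⇔(b) in Sections 2 and 3. The implication (a)⇒(b) reduces to one estimate of projective dimension. For the converse we pass directly from a chain condition on $\operatorname{Ext}^1$ to finite type, without quoting any finiteness criterion. Conditions (c) and (d), which are not in [PR], sharpen the two implications. Section 4 is needed only for (d).

The proof also avoids two points at which the arXiv version of [PR] needs further argument.

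1. Its induction passes to $\Lambda/\pi^{2n}\Lambda$ over $R/\pi^{2n}R$, for a parameter $\pi$. This base ring is not regular, and such quotients need not be representation-finite.
2. Its Corollary 2.6 assumes that almost split sequences exist. This requires an isolated singularity [A5], which is not among the hypotheses.

The sources of individual ideas are given in Section 5.

### Standard facts used

Besides elementary homological algebra, we use the following.

**(F1)** A module-finite $R$-algebra $\Gamma$ is noetherian and semiperfect. Its finitely generated modules have projective covers and are finite direct sums of modules with local endomorphism rings. It has finitely many indecomposable projectives up to isomorphism. Every projective right $\Gamma$-module is a direct sum of modules $e\Gamma$ with $e$ idempotent. See [La, §§21–24] and [AF, Theorem 27.11].

**(F2)** (Auslander's lemma [A1].) A module with a continuous well-ordered filtration whose factors have projective dimension at most $n$ has projective dimension at most $n$. In particular, $\operatorname{pd}F\le n$ if every cyclic subquotient of $F$ has projective dimension at most $n$.

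**(F3)** Let $D$ be Matlis duality, that is, $\operatorname{Hom}_R$ into the injective hull of $R/\mathfrak m$. It is exact. If $V$ has finite length, then so does $DV$, and $V\cong DDV$.

Unadorned $\operatorname{Hom}$, $\operatorname{Ext}$, $\operatorname{Tor}$ and $\otimes$ are over $\Lambda$.

## 2. Finite type implies decomposition

Assume (a). Let $M$ be the direct sum of $\Lambda$ and one copy of each indecomposable in $\mathcal C$. Put $\Gamma=\operatorname{End}(M)$, and let $e\in\Gamma$ be the projection onto $\Lambda$. The functor $H=\operatorname{Hom}(M,-)$ takes $\Lambda$-modules to right $\Gamma$-modules. There is a natural isomorphism $H(Z)e\cong Z$ of $\Lambda$-modules, where we identify $e\Gamma e$ with $\Lambda^{\mathrm{op}}$.

Since $H$ preserves direct sums, it takes $\operatorname{Add}\mathcal C$ to projective modules. Conversely,

$$
H(Z)\text{ projective}\quad\Longrightarrow\quad Z\text{ is a direct sum of modules in }\mathcal C. \tag{1}
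$$

Indeed, (F1) gives $H(Z)\cong\bigoplus e_i\Gamma=\bigoplus H(e_iM)$, and multiplying by $e$ gives $Z\cong\bigoplus e_iM$.

**Lemma 1.** *Every right $\Gamma$-module $F$ with $Fe=0$ has projective dimension at most $2$.*

*Proof.* The hypothesis passes to subquotients, so by (F2) we may assume that $F$ is cyclic. As $\Gamma$ is noetherian, $F=\operatorname{coker}H(f)$ for some $f\colon M^r\to M$. Then $\operatorname{coker}f\cong Fe=0$, so $\ker f\in\mathcal C$. Hence

$$0\to H(\ker f)\to H(M^r)\to H(M)\to F\to0$$

is a projective resolution. ∎

**Proof of (a)⇒(b).** Let $0\to L\to A\to A'\to0$ be exact with $A,A'\in\mathsf{Ke}_0$. Applying $H$ gives an exact sequence

$$0\to H(L)\to H(A)\to H(A')\to F\to0$$

with $Fe=0$ and with $H(A)$, $H(A')$ projective. By Lemma 1, $H(L)$ is projective. By (1), $L$ is a direct sum of modules in $\mathcal C$. In particular $\mathsf{Ke}_1=\mathsf{Ke}_0$. Thus all the classes $\mathsf{Ke}_n$ coincide, and (b) follows. ∎

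## 3. Decomposition implies finite type

The implication (b)⇒(c) is trivial. We prove (c)⇒(a).

For an $R$-free $\Lambda$-module $Z$, put $I(Z)=\operatorname{Hom}_R(\Lambda,Z)$, with $\Lambda$ acting through right multiplication on itself. The map $\iota\colon z\mapsto(\lambda\mapsto\lambda z)$ gives an exact sequence

$$
0\to Z\xrightarrow{\ \iota\ } I(Z)\to\Sigma Z\to0, \tag{2}
$$

which is split over $R$ by evaluation at $1$. If $Z\in\mathcal C$, all three terms lie in $\mathcal C$. For $X\in\mathcal C$ and $i\ge1$, adjunction gives

$$\operatorname{Ext}^i(X,I(Z))\cong\operatorname{Ext}^i_R(X,Z)=0.$$

We need the Cohen–Macaulay approximations of Auslander and Buchweitz [AB], and include a proof.

**Lemma 2.** *For every finitely generated $\Lambda$-module $N$ there is a map $B\to N$ with $B\in\mathcal C$ such that, for all $X\in\mathcal C$, the map $\operatorname{Ext}^i(X,B)\to\operatorname{Ext}^i(X,N)$ is surjective for $i=0$ and bijective for $i\geq1$.*

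*Proof.* Use induction on $\operatorname{pd}_RN\le d$. If $N\in\mathcal C$, take the identity. Otherwise choose an exact sequence $0\to N'\to P\to N\to0$ with $P$ finitely generated projective. By induction there is a map $\varphi\colon B'\to N'$ as in the statement. The map $(\varphi,\iota)\colon B'\to P\oplus I(B')$ is an $R$-split injection, so its cokernel $B$ lies in $\mathcal C$. We get a commutative diagram with exact rows

$$
\begin{array}{ccccccccc}
0&\to&B'&\to&P\oplus I(B')&\to&B&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&N'&\to&P&\to&N&\to&0.
\end{array}
$$

The first two vertical maps, $\varphi$ and the projection, have the required property. By the four and five lemmas, so does the third. ∎

For finitely generated $N$, write $E_N$ for the functor $\operatorname{Ext}^1(-,N)$ restricted to $\mathcal C$. Its values are finitely generated $R$-modules. By Lemma 2, **every $E_N$ is isomorphic to $E_B$ for some $B\in\mathcal C$.**

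For $\xi\in E_N(X)$ and $f\colon X'\to X$, write $\xi f\in E_N(X')$ for the pullback. A subfunctor of $E_N$ is a family of subgroups of the groups $E_N(X)$ that is closed under pullbacks.

Now assume (c). In Steps 1–3, $N$ is any finitely generated $\Lambda$-module.

### Step 1. The subfunctors of $E_N$ satisfy the ascending chain condition.

We may assume $N=B\in\mathcal C$. Let $\xi_n\in E_B(X_n)$ for $n\ge1$. It suffices to show that all $\xi_n$ lie in the subfunctor generated by finitely many of them.

Since $\operatorname{Ext}^1(X_n,I(B))=0$, each $\xi_n$ is the pullback of the sequence (2) for $B$ along a map $X_n\to\Sigma B$. Put $X=\bigoplus_n X_n$. Pulling back along the combined map $X\to\Sigma B$ gives an extension

$$\xi\colon\quad 0\to B\to L\to X\to0$$

that restricts to $\xi_n$ on $X_n$. The module $L$ is countably generated. It is the kernel of a surjection $I(B)\oplus X\to\Sigma B$, so it lies in $\mathsf{Ke}_1$.

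By (c), we can write $L=L_0\oplus L_1$ with $L_0$ finitely generated and $B\subseteq L_0$. Then $X=(L_0/B)\oplus L_1$. Let $p\colon X\to X$ be the projection onto $L_0/B$. Since $1-p$ lifts to $L$, we have $\xi=\xi p$. The image of $p$ is finitely generated, so it lies in some $X_1\oplus\dots\oplus X_m$. Restricting $\xi=\xi p$ to $X_n$ gives

$$\xi_n=\sum_{j\le m}\xi_j\,p_{jn},$$

where $p_{jn}\colon X_n\to X_j$ are the components of $p$. ∎

### Step 2. For each $t\in\mathfrak m$ there is $n\ge1$ with $t^nE_N=0$.

By Step 1, there is $n\geq1$ such that $t^n$ and $t^{n+1}$ have the same kernel on $E_N$. Given $X\in\mathcal C$, choose a surjection $q\colon P\to X$ with $P$ finitely generated projective. Form the exact sequence

$$0\to K\to X\oplus P\xrightarrow{(t^{n+1},\,q)}X\to0 .$$

Then $K\in\mathcal C$ and $E_N(P)=0$. The long exact sequence therefore embeds $E_N(X)/t^{n+1}E_N(X)$ in $E_N(K)$. The image is killed by $t^{n+1}$, hence by $t^n$. So $t^nE_N(X)=t^{n+1}E_N(X)$, and Nakayama's lemma gives $t^nE_N(X)=0$. ∎

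### Step 3. One module detects all nonzero extensions in $E_N$.

We claim that there is $Y\in\mathcal C$ such that, for all $X\in\mathcal C$,

$$
0\ne\xi\in E_N(X)\quad\Longrightarrow\quad \xi f\ne0\ \text{ for some } f\colon Y\to X. \tag{3}
$$

It suffices to embed $E_N$ in the functor $D\operatorname{Hom}(Y,-)$. A nonzero $\xi$ is then a functional that is nonzero on some $f\colon Y\to X$, and $(\xi f)(1_Y)=\xi(f)\neq0$.

We may assume $N=B\in\mathcal C$. Let $t_1,\dots,t_d$ be a regular system of parameters of $R$. Put $B_0=B$ and $B_j=B_{j-1}/t_j^{n_j}B_{j-1}$, where Step 2 is used to choose $n_j\geq1$ with $t_j^{n_j}E_{B_{j-1}}=0$. Since $B$ is $R$-free, the sequences

$$0\to B_{j-1}\xrightarrow{t_j^{n_j}}B_{j-1}\to B_j\to0$$

are exact. They give embeddings $E_{B_{j-1}}\hookrightarrow E_{B_j}$. The module $B_d$ has finite length, so $B_d\cong DU$ for a finitely generated right $\Lambda$-module $U$. Adjunction and exactness of $D$ give

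$$E_B\hookrightarrow E_{B_d}\cong D\operatorname{Tor}_1(U,-).$$

It remains to show that $\operatorname{Tor}_1(U,-)$, restricted to $\mathcal C$, is a quotient of $\operatorname{Hom}(Y,-)$ for some $Y\in\mathcal C$.

Take a finite free presentation $Q_1\to Q_0\to U\to0$. Then $\operatorname{Tor}_1(U,X)$ is naturally a quotient of

$$\ker(Q_1\otimes X\to Q_0\otimes X)\cong\operatorname{Hom}(W,X),$$

where $W$ is the cokernel of the $\Lambda$-dual of $Q_1\to Q_0$.

Write $(-)^*=\operatorname{Hom}_R(-,R)$. For $X\in\mathcal C$ and any left module $Z$, we have $\operatorname{Hom}(Z,X)\cong\operatorname{Hom}_{\Lambda^{\mathrm{op}}}(X^*,Z^*)$, since both sides are $(X^*\otimes Z)^*$. Apply Lemma 2 over $\Lambda^{\mathrm{op}}$ to $W^*$. The source of the resulting map is $R$-free of finite rank, so the map has the form $Y^*\to W^*$ with $Y\in\mathcal C$. Then

$$\operatorname{Hom}(Y,X)\cong\operatorname{Hom}_{\Lambda^{\mathrm{op}}}(X^*,Y^*)\twoheadrightarrow\operatorname{Hom}_{\Lambda^{\mathrm{op}}}(X^*,W^*)\cong\operatorname{Hom}(W,X),$$

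naturally in $X\in\mathcal C$. ∎

### Step 4. $\Lambda$ is representation-finite.

The *support* of a functor on $\mathcal C$ is the set of isomorphism classes of indecomposables on which it is nonzero. Put $S=\Lambda/\operatorname{rad}\Lambda$. If $X\in\mathcal C$ is not projective, the kernel $K$ of its projective cover is nonzero, and $E_S(X)\cong\operatorname{Hom}(K,S)\ne0$. There are only finitely many indecomposable projectives, so it suffices to show that $E_S$ has finite support.

By Step 1, choose $G\subseteq E_S$ maximal among the subfunctors with finite support. Also by Step 1, $G$ is finitely generated. Taking a direct sum, we see that it is generated by a single extension

$$0\to S\to N\to A\to0,\qquad A\in\mathcal C.$$

In the exact sequence $\operatorname{Hom}(-,A)\to E_S\to E_N$, the first map has image $G$. So $F=E_S/G$ embeds in $E_N$. Choose $Y$ as in (3) for this $N$.

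Suppose that $F\ne0$. Then $F(Y)\ne0$ by (3). As a quotient of $\operatorname{Ext}^1(Y,S)$, the module $F(Y)$ is finite-dimensional over $R/\mathfrak m$. It therefore contains a simple $\operatorname{End}(Y)$-submodule, and hence an element $\xi\ne0$ killed by $\operatorname{rad}\operatorname{End}(Y)$.

Let $X\in\mathcal C$ be indecomposable and not isomorphic to a summand of $Y$, and let $g\colon X\to Y$. Since $\operatorname{End}(X)$ is local, $gf\in\operatorname{rad}\operatorname{End}(Y)$ for every $f\colon Y\to X$. Thus $\xi gf=0$ for all $f$, and (3) gives $\xi g=0$.

So $\xi$ generates a nonzero subfunctor of $F$ supported on summands of $Y$. Its preimage in $E_S$ has finite support and strictly contains $G$, a contradiction. Hence $E_S=G$ has finite support. ∎

This proves (a)⇔(b)⇔(c), and in particular the theorem of Psaroudakis and Rump.

## 4. Supplement: all $R$-free modules

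Accessible modules are $R$-projective by induction on $n$, and hence $R$-free because $R$ is local. So (d)⇒(b).

For (a)⇒(d), use the notation of Section 2 and put $h(Z)=\operatorname{pd}_\Gamma H(Z)$, with $h(0)=0$. An exact sequence $0\to L\to A\to Z\to0$ with $A\in\operatorname{Add}\mathcal C$ gives an exact sequence

$$0\to H(L)\to H(A)\to H(Z)\to F\to0.$$

Here $H(A)$ is projective, and $\operatorname{pd}F\le2$ by Lemma 1. Therefore

$$
h(Z)\le\max\{h(L)+1,\,2\},\qquad h(L)\le\max\{h(Z)-1,\,0\}. \tag{4}
$$

A finitely generated $\Lambda$-module $N$ has a $d$-th syzygy in $\mathcal C$, so the first inequality gives $h(N)\le d+1$. Every cyclic right $\Gamma$-module has the form $\operatorname{coker}H(f)$ with $f\colon M^r\to M$, and has $H(\ker f)$ as a second syzygy. Its projective dimension is thus at most $d+3$. By (F2), this bound holds for all right $\Gamma$-modules.

Now let $Z$ be $R$-free. In (2), the module $\Sigma Z$ is again $R$-free, and $I(Z)$ is a direct sum of copies of $\operatorname{Hom}_R(\Lambda,R)\in\mathcal C$. Applying the second inequality of (4) repeatedly gives

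$$h(Z)\le\max\{h(\Sigma^{d+3}Z)-(d+3),\,0\}=0.$$

By (1), $Z$ is a direct sum of modules in $\mathcal C$. ∎

## 5. Sources of the ideas

Passing to the endomorphism ring of an additive generator, and studying finite type through simple subfunctors, are Auslander's methods [A2]. The finiteness of the global dimension of $\Gamma$, reproved in Section 4, is known; see Iyama [I] and Leuschke [Le].

Step 1 is the compactness argument of [PR, Theorem 5.10], shortened by working with extensions. Step 2 is a variant of Auslander's theorem that finite type forces an isolated singularity [A5]; compare Huneke–Leuschke [HL].

Step 3 is a weak form of Auslander–Reiten duality, in the spirit of morphisms determined by objects [A4]. Its reduction modulo parameters that kill $\operatorname{Ext}^1$ is familiar from [Y, Chapter 6]. Its last paragraph reproves the known covariant finiteness of $\mathcal C$; see [I].

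The use of $\Lambda/\operatorname{rad}\Lambda$ as a test module in Step 4 is standard. Enomoto [E] uses it to deduce finite type when the relevant functors have finite length. Here we assume only the ascending chain condition.
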